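\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ts}{{\tilde{\sigma}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Inductive estimates for Green's functions]{A short proof of the quantitative inductive estimate for Green's functions of non-self-adjoint matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multi-scale analysis, Green's function, sublinear bound, Combes--Thomas estimate.}
\subjclass[2020]{81Q10 (primary); 82B44, 37C55 (secondary)}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Liu's inductive theorem for Green's functions of non-self-adjoint matrices on $\Z^d$ with (sub)exponential off-diagonal decay. The theorem derives decay at a large scale from a sublinear bound on the number of bad regions at a small scale, together with sub-exponential norm bounds. We replace the exhaustion by annuli and the iterated resolvent expansions of earlier proofs with one weighted inequality, in which the weight is constant near every bad region.
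\end{abstract}

\maketitle

\section{Introduction}

Estimates on finite volume Green's functions are a basic tool in the spectral theory of quasi-periodic operators and in the construction of quasi-periodic solutions of nonlinear PDEs \cite{bg,bbook}. When the lattice has dimension $d\geq 2$, transfer matrices are not available and these estimates are obtained by induction on scales. Bourgain, Goldstein and Schlag \cite{bgs} carried out such an induction for Schr\"odinger operators on $\Z^2$. Its probabilistic part bounds the norms of Green's functions by Cartan's estimate. Its deterministic part turns these norm bounds into off-diagonal decay, provided that the number of bad regions at the previous scale is sublinear.

Bourgain \cite{bkick} proved a deterministic statement of this kind for exponentially decaying matrices on $\Z$, and a version for long range matrices in higher dimensions appears in He--Shi--Shi--Yuan \cite[Lemma 4.2]{hssy}. Liu \cite[Theorem 2.1]{liu} established the general quantitative theorem. It allows any dimension, non-self-adjoint matrices and sub-exponential decay, and it loses only a negative power of the scale in the decay rate. The large deviation theorems of \cite{liu} are built on it, and a variant is used for nonlinear Schr\"odinger equations by Shi and Wang \cite[Lemma B.3]{sw}.

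The proof in \cite{liu} follows the scheme of \cite{bgs}. A region is exhausted by annuli, thin annuli are merged with their neighbors, and the annuli are grouped into good and bad layers. The Green's function is then estimated by an induction over the layers, with four cases at each step. Inside a good layer one needs a paving lemma and an iterated resolvent expansion. All of this sits inside a second induction, over scales.

The goal of this paper is to prove Liu's theorem using only the induction over scales. We conjugate the matrix by $e^{\phi}$, where $\phi$ is a radial weight that stops growing near each bad region. This changes an entry $A(n,m)$ only if $\phi(n)\neq\phi(m)$, and then there are two possibilities. Either $n$ is far from $m$, and the entry is small. Or $m$ lies well inside a good region, and a solution is small at $m$ compared with its weighted maximum. In both cases the error is small enough to be absorbed by the norm bound for the \emph{whole} region. The bad regions need not be separated or clustered, and they are never crossed one at a time. Their number matters only through the total length on which $\phi$ is flat.

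Several of the ideas have a history. Conjugation by an exponential weight is due to Combes and Thomas \cite{ct}, and weights that do not grow across potential wells go back to Agmon \cite{agmon}. The closest multi-scale arguments we know are those of Ding and Smart \cite[Lemma 6.2]{ds} and of Berti and Bolle \cite[Section 4]{bb}. The former control the resolvent of a Schr\"odinger operator by a distance that is modified at finitely many defect squares. The latter first eliminate the good sites and then use only an $\ell^2$ bound on the full inverse, in a setting with polynomial decay and separated clusters of bad sites. Our treatment of a single good region is the usual resolvent estimate, and our count of bad regions from scale to scale is taken from \cite{bgs,liu}. What we add is Lemma \ref{leweight} and its use with the flattened weight \eqref{gweight}.

\section{Main results}

The dimension $d\geq1$ is fixed, and $|n|=\max_i|n_i|$ for $n\in\Z^d$. Throughout, $A$ is a complex matrix indexed by $\Z^d$ such that
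\begin{equation}\label{gA}
|A(n,n')|\leq Ke^{-c_1|n-n'|^{\ts}},\qquad K>0,\quad c_1>0,\quad 0<\ts\leq1 .
\end{equation}
For a finite set $\Lambda\subset\Z^d$, let $A_\Lambda$ be the restriction of $A$ to $\Lambda\times\Lambda$ and let $G_\Lambda=A_\Lambda^{-1}$. A bound on $G_\Lambda$ always includes the assertion that $A_\Lambda$ is invertible, and $\|G_\Lambda\|$ is the operator norm on $\ell^2(\Lambda)$.

We use the regions of \cite{liu}. An \emph{elementary region of size $L$} is a translate of the lattice cube $[-L,L]^d$ or of a set
\[
[-L,L]^d\setminus\{n:\ s_in_i>0\text{ for all }i\in I\},
\]
where $I\subset\{1,\dots,d\}$ has at least two elements and $s_i=\pm1$. Its center is the center of the cube. These regions form the family $\E_L$.

The \emph{width} of $\Lambda\subset\Z^d$ is the largest $\ell$ for which every $m\in\Lambda$ admits a region $W$ with
\begin{equation}\label{gcover}
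W\in\E_\ell,\qquad m\in W\subset\Lambda,\qquad \dist(m,\Lambda\setminus W)\geq \ell/2 .
\end{equation}
A \emph{generalized elementary region} is a set $R\setminus(R+z)$, where $z\in\Z^d$ and $R$ is a translate of a lattice rectangle $\prod_i[-M_i,M_i]$. We write $\mathcal R_L^{w}$ for the family of those with diameter at most $L$ and width at least $w$. Every elementary region is a generalized one: take $z_i=s_i(L+1)$ for $i\in I$ and $z_i=0$ otherwise, or $|z|>2L$ for the cube.

We call $\Lambda\in\E_L$ \emph{$\gamma$-good} if
\[
|G_\Lambda(n,n')|\leq e^{-\gamma|n-n'|^{\ts}}\quad\text{whenever } |n-n'|\geq L/10,
\]
and \emph{$\gamma$-bad} otherwise. The class $G$ of \cite{liu} consists of the $c_2$-good regions.

\begin{theorem}\label{thm}
Let $A$ satisfy \eqref{gA}, and let $\varsigma,\xi\in(0,1)$, $0<\sigma<\ts$ and $0<c_2\leq\frac45c_1$. Suppose that $\Lambda_0\in\E_N$ has the following two properties.
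\begin{itemize}
\item[(i)] If $N^\xi\leq L\leq N$, $\Lambda\in\mathcal R_L^{N^\xi}$ and $\Lambda\subset\Lambda_0$, then $\|G_\Lambda\|\leq e^{L^\sigma}$.
\item[(ii)] $\Lambda_0$ contains at most $N^{\varsigma-\xi}$ pairwise disjoint $c_2$-bad elementary regions of size $\lfloor N^\xi\rfloor$.
\end{itemize}
If $N$ is large enough in terms of $K,c_1,\varsigma,\xi,\sigma,\ts$ and a lower bound for $c_2$, then
\[
|G_{\Lambda_0}(n,n')|\leq e^{-(c_2-N^{-\vartheta})|n-n'|^{\ts}}\quad\text{whenever }|n-n'|\geq N/10 .
\]
Here $\vartheta=\ts(1-\xi)/(2k^2)$, and $k\geq2$ is the least integer with
\begin{equation}\label{gk}
\frac{1-\xi}{k}\leq\frac12\min\{(\ts-\sigma)\xi,\ 1-\varsigma\}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm} contains \cite[Theorem 2.1]{liu}, where $c_2\leq(1-5^{-\ts})c_1$ is assumed; note that $1-5^{-\ts}\leq\frac45$. It can therefore be substituted for that theorem in the proofs of the large deviation theorems of \cite{liu}. We do not revisit the Cartan and discrepancy estimates that also enter those proofs.
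\item We use (i) only for elementary regions, and only for the $k-1$ sizes $\lfloor N^{\xi+j(1-\xi)/k}\rfloor$, $1\leq j\leq k-1$.
\item Read literally, (i) covers neither $\Lambda_0$, whose diameter is $2N$, nor the regions in (ii), whose width may be just below $N^\xi$. We assume no norm bound for either. This is the only reason for the two alternatives (a) and (b) in the lemmas below.
\end{enumerate}
\end{remark}

Section \ref{smsa} contains the proof, which relies on no outside results. After a geometric observation, we prove the weighted inequality, use it to pass from one scale to the next, and iterate $k$ times.

\section{Multi-scale analysis}\label{smsa}

\subsection{Covering an elementary region}

The following fact is implicit in \cite{liu}.

\begin{lemma}\label{lecover}
Let $\Lambda\in\E_L$ and let $\ell\geq 1$ be an integer with $L>2\ell$. Then every $m\in\Lambda$ admits a region $W$ satisfying \eqref{gcover}.
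\end{lemma}

\begin{proof}
After a translation and reflections, $\Lambda=[-L,L]^d\setminus O$, where either $O=\emptyset$ or $O=\{n:n_i>0\text{ for all }i\in I\}$. For each $i$, choose an interval $J_i\subset[-L,L]$ of $2\ell+1$ integers that contains all integers $t\in[-L,L]$ with $|t-m_i|<\ell/2$. We take $J_i=[-\ell,\ell]$ if $|m_i|\leq\ell/2$. Otherwise we take $J_i$ inside $[1,L]$ or $[-L,-1]$, according to the sign of $m_i$. The cube $Q=\prod_iJ_i$ contains all points of $\Lambda$ at distance less than $\ell/2$ from $m$. It thus suffices to find $W\in\E_\ell$ with $Q\cap\Lambda\subset W\subset\Lambda$.

If $Q\cap O=\emptyset$, take $W=Q$. Otherwise
\[
Q\cap\Lambda=Q\setminus\{n:n_i>0\text{ for all }i\in I_0\},\qquad I_0=\{i\in I:J_i=[-\ell,\ell]\},
\]
and $I_0\neq\emptyset$ because $m\in Q\cap\Lambda$. If $\#I_0\geq2$, take $W=Q\cap\Lambda$. If $I_0=\{i\}$, take the cube obtained from $Q$ by replacing $J_i$ with $[-2\ell,0]$.
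\end{proof}

\subsection{Resolvent identities with a weight}

Fix a finite set $\Lambda\subset\Z^d$, an integer $\ell\geq1$, and numbers $0<\ep<1$, $0<\gamma\leq\frac45c_1$ and $D$ such that
\begin{equation}\label{gD}
D\geq\max\{2,K,\#\Lambda\},\qquad \eta:=e^{-\ep\gamma(\ell/2)^{\ts}}\leq D^{-10}.
\end{equation}
In particular, every sum over $\Lambda$ has at most $D$ terms. A site $m\in\Lambda$ is \emph{regular} if some $\gamma$-good region $W$ satisfies \eqref{gcover}, and \emph{singular} otherwise. For $\phi:\Lambda\to\R$ and $u:\Lambda\to\C$, put
\[
\|u\|_\phi=\max_{n\in\Lambda}e^{\phi(n)}|u(n)| .
\]

\begin{lemma}\label{leweight}
Assume \eqref{gD}. Let $\phi:\Lambda\to\R$ satisfy
\begin{align}
&|\phi(n)-\phi(m)|\leq(1-\ep)\gamma|n-m|^{\ts}\quad\text{for all }n,m,\label{gholder}\\
&\phi(n)=\phi(m)\quad\text{if $m$ is singular and }|n-m|<\ell/2.\label{gflat}
\end{align}
Suppose that either
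\begin{itemize}
\item[(a)] $\|G_\Lambda\|\leq D$, or
\item[(b)] all sites are regular, and $\|G_W\|\leq D$ for all $W\in\E_\ell$ with $W\subset\Lambda$.
\end{itemize}
Then $\|u\|_\phi\leq e^{3\gamma\ell^{\ts}}\|A_\Lambda u\|_\phi$ for every $u:\Lambda\to\C$.
\end{lemma}

\begin{proof}
Write $f=A_\Lambda u$ and $E=e^{2\gamma\ell^{\ts}}$.

\smallskip
{\bf Step 1: regular sites.} Let $m$ be regular, with good region $W$. The resolvent identity reads
\begin{equation}\label{gres}
u(m)=\sum_{a\in W}G_W(m,a)f(a)-\sum_{b\in\Lambda\setminus W}h(b)u(b),
\end{equation}
where $h(b)=\sum_{a\in W}G_W(m,a)A(a,b)$. Let $\Gamma=\max\{1,\max_a|G_W(m,a)|\}$. For $a\in W$ and $b\in\Lambda\setminus W$,
\[
|G_W(m,a)A(a,b)|\leq K\Gamma e^{-\gamma|m-b|^{\ts}}.
\]
Indeed, if $|m-a|\geq\ell/10$, this follows from the goodness of $W$ and the subadditivity of $t\mapsto t^{\ts}$. Otherwise $|m-b|\geq\ell/2$ gives $|a-b|\geq\frac45|m-b|$, and hence $c_1|a-b|^{\ts}\geq\gamma|m-b|^{\ts}$. Summing over $a$ and using $|m-b|\geq\ell/2$ again, we get
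\begin{equation}\label{gh}
|h(b)|\leq D^2\Gamma\eta\,e^{-(1-\ep)\gamma|m-b|^{\ts}}.
\end{equation}

Next, $\Gamma\leq2D\leq D^2$. This is clear in case (b). In case (a), apply \eqref{gres} to the column $G_\Lambda(\cdot,a)$, $a\in W$. By \eqref{gh},
\[
|G_W(m,a)|\leq|G_\Lambda(m,a)|+\sum_b|h(b)G_\Lambda(b,a)|\leq D+D^4\eta\Gamma,
\]
so that $\Gamma\leq D+\Gamma/2$.

Now multiply \eqref{gres} by $e^{\phi(m)}$ and use \eqref{gholder}, \eqref{gh} and $\operatorname{diam}W\leq2\ell$. We obtain
\begin{equation}\label{greg}
e^{\phi(m)}|u(m)|\leq D^3E\|f\|_\phi+D^5\eta\|u\|_\phi\qquad\text{for every regular }m.
\end{equation}

\smallskip
{\bf Step 2: conjugation.} Let $v=e^\phi u$. Then
\begin{equation}\label{gconj}
(A_\Lambda v)(n)=e^{\phi(n)}f(n)+\sum_{m\in\Lambda}A(n,m)\big(1-e^{\phi(n)-\phi(m)}\big)v(m).
\end{equation}
By \eqref{gA}, \eqref{gholder} and $|1-e^t|\leq e^{|t|}$, the coefficient of $v(m)$ is at most $De^{-\ep\gamma|n-m|^{\ts}}$ in modulus. If $m$ is singular, then by \eqref{gflat} this coefficient vanishes unless $|n-m|\geq\ell/2$, so the term is at most $D\eta\|u\|_\phi$. If $m$ is regular, then \eqref{greg} bounds $|v(m)|$. Either way, each term of the sum is at most $D$ times the right side of \eqref{greg}. Therefore
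\[
\|A_\Lambda v\|_\infty\leq D^6E\|f\|_\phi+D^7\eta\|u\|_\phi .
\]
In case (a) we have $\|u\|_\phi=\|v\|_\infty\leq D^2\|A_\Lambda v\|_\infty$, which gives
\[
\|u\|_\phi\leq D^8E\|f\|_\phi+D^9\eta\|u\|_\phi .
\]
In case (b) the same inequality follows directly from \eqref{greg}. Since $D^9\eta\leq\frac12$ and $2D^8\leq\eta^{-1}\leq e^{\gamma\ell^{\ts}}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lestep}
Let $\Lambda\in\E_L$. Assume \eqref{gD} and
\begin{equation}\label{gratio}
(\ell/L)^{\ts}\leq\ep\leq1/200 .
\end{equation}
Let $q$ be the largest number of pairwise disjoint $\gamma$-bad elementary regions of size $\ell$ in $\Lambda$. Suppose that either
\begin{itemize}
\item[(a)] $q\leq\ep L/\ell$ and $\|G_\Lambda\|\leq D$, or
\item[(b)] $q=0$, and $\|G_W\|\leq D$ for all $W\in\E_\ell$ with $W\subset\Lambda$.
\end{itemize}
Then $\Lambda$ is $(1-111\ep)\gamma$-good.
\end{lemma}

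\begin{proof}
Take $q$ pairwise disjoint bad regions, with centers $z_1,\dots,z_q$. If $m$ is singular, the region given by Lemma \ref{lecover} is bad, so it meets one of them. Hence $|m-z_i|\leq3\ell$ for some $i$. In particular, all sites are regular if $q=0$.

Fix $y\in\Lambda$ and define
\[
F=\bigcup_{i=1}^q\big[\,|z_i-y|-4\ell,\ |z_i-y|+4\ell\,\big],\qquad\psi(r)=\mathrm{Leb}\big([0,r]\setminus F\big),
\]
\begin{equation}\label{gweight}
\phi(n)=(1-\ep)\gamma\,\psi(|n-y|)^{\ts}.
\end{equation}
Since $\psi$ is $1$-Lipschitz and $|s^{\ts}-t^{\ts}|\leq|s-t|^{\ts}$, the weight satisfies \eqref{gholder}. It is constant on each set $\{n\in\Lambda:|n-z_i|\leq4\ell\}$, so it also satisfies \eqref{gflat}.

Lemma \ref{leweight} now shows that $A_\Lambda$ is injective, hence invertible. Apply it to $u=G_\Lambda(\cdot,y)$, for which $\|A_\Lambda u\|_\phi=e^{\phi(y)}=1$. This gives
\[
|G_\Lambda(x,y)|\leq e^{3\gamma\ell^{\ts}-\phi(x)}\qquad\text{for all }x\in\Lambda.
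\]
If $r=|x-y|\geq L/10$, then $\psi(r)\geq r-8q\ell\geq(1-80\ep)r$, and so $\phi(x)\geq(1-81\ep)\gamma r^{\ts}$. Moreover, $3\ell^{\ts}\leq3\ep L^{\ts}\leq30\ep r^{\ts}$. Thus $|G_\Lambda(x,y)|\leq e^{-(1-111\ep)\gamma r^{\ts}}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\begin{proof}
With $k$ as in \eqref{gk}, let $\tau=(1-\xi)/k$, $\delta=\ts\tau/k=2\vartheta$ and $\ep=N^{-\delta}$. For $0\leq j\leq k$, set
\[
L_j=\lfloor N^{\xi+j\tau}\rfloor,\qquad\gamma_j=(1-111\ep)^jc_2,\qquad D_j=e^{(2L_j)^\sigma}.
\]
Then $L_0=\lfloor N^\xi\rfloor$ and $L_k=N$. Below, $N$ is large, and in particular $c_2/2\leq\gamma_j\leq c_2$.

For $0\leq j<k$, the choice
\[
(\ell,L,\gamma,D)=(L_j,L_{j+1},\gamma_j,D_{j+1})
\]
satisfies \eqref{gD} and \eqref{gratio} for every $\Lambda\in\E_L$. Indeed, \eqref{gratio} holds because $0<\delta<\ts\tau$, and $D$ exceeds $\max\{2,K,(2N+1)^d\}$. The remaining condition is $\ep\gamma_j(L_j/2)^{\ts}\geq10(2L_{j+1})^\sigma$. It holds because, by \eqref{gk}, the exponents of $N$ on the two sides differ by
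\[
(\ts-\sigma)(\xi+j\tau)-\delta-\sigma\tau\geq2\tau-\delta-\sigma\tau>0 .
\]

For $1\leq j\leq k-1$, a region in $\E_{L_j}$ has diameter $2L_j\in[N^\xi,N]$, and its width is at least $\lfloor(L_j-1)/2\rfloor\geq N^\xi$ by Lemma \ref{lecover}. So (i) gives
\begin{equation}\label{gnorm}
\|G_\Lambda\|\leq D_j\qquad\text{for }\Lambda\in\E_{L_j},\ \Lambda\subset\Lambda_0,\ 1\leq j\leq k-1 .
\end{equation}

Let $q_j$ be the largest number of pairwise disjoint $\gamma_j$-bad elementary regions of size $L_j$ in $\Lambda_0$. By (ii), $q_0L_0\leq N^\varsigma$. Let $0\leq j\leq k-2$. By \eqref{gnorm} and Lemma \ref{lestep}(a), each $\gamma_{j+1}$-bad region of size $L_{j+1}$ in $\Lambda_0$ contains more than $\ep L_{j+1}/L_j$ pairwise disjoint $\gamma_j$-bad regions of size $L_j$. Hence
\[
q_{j+1}L_{j+1}\leq\ep^{-1}q_jL_j .
\]
Since $k\delta\leq\tau$ and $\varsigma\leq1-2\tau$, it follows that
\[
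q_{k-1}L_{k-1}\leq N^{\varsigma+(k-1)\delta}\leq N^{1-\tau-\delta}<L_{k-1}.
\]
Thus $q_{k-1}=0$. By \eqref{gnorm} with $j=k-1$ and $D_{k-1}\leq D_k$, Lemma \ref{lestep}(b) applies to $\Lambda_0$ and shows that it is $\gamma_k$-good. Finally,
\[
\gamma_k\geq c_2-111kc_1N^{-2\vartheta}\geq c_2-N^{-\vartheta}.\qedhere
\]
\end{proof}

\end{document}
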